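\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\gc}{\mathsf g}
\newcommand{\sa}{\mathsf s}
\newcommand{\wa}{\mathsf w}
\newcommand{\eps}{\varepsilon}
\title{The Harborth constant in rank three and in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The Harborth constant $\gc(C_n^r)$ is the smallest number of distinct
elements of $C_n^r$ that forces some $n$ of them to have sum zero.
Wang and Yang recently determined it for $r=2$ and large $n$.
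We prove that, for all sufficiently large $n$, $\gc(C_n^3)$ equals
$4n-3$ if $n$ is odd and $4n+1$ if $n$ is even, and we describe the
sets that are nearly extremal. In arbitrary rank we show that the
Harborth constant is governed by the Erd\H os--Ginzburg--Ziv constant
$\sa$ of rank one less. The ratios $\gc(C_n^{d+1})/n$ and
$\sa(C_n^d)/n$ have the same upper limit, and
$\gc(C_p^{d+1})=\sa(C_p^d)+o(p)$ for primes $p$. We also prove that
$\gc(C_n^{d+1})=2^dn+1$ for every $d$ and every sufficiently large
power of two $n$.
\end{abstract}
\maketitle

\section{Introduction}

In 1973 Harborth \cite{harborth} asked how many points of $\Z^d$ are
needed before some $n$ of them must have a lattice point as their
centroid. Write $C_n=\Z/n\Z$. The answer is the
\emph{Erd\H os--Ginzburg--Ziv constant} $\sa(C_n^d)$, the least length
at which every sequence in $C_n^d$ has $n$ terms with sum zero.
Erd\H os, Ginzburg and Ziv \cite{egz} had shown that $\sa(C_n)=2n-1$,
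and Reiher \cite{reiher} proved Kemnitz's conjecture
$\sa(C_n^2)=4n-3$. Harborth found $\sa(C_n^d)=2^d(n-1)+1$ when $n$ is
a power of two. Elsholtz \cite{elsholtz} showed that this formula
fails for odd $n\ge3$ and $d\ge3$. Alon and Dubiner \cite{ad} proved
that $\sa(C_n^d)=O(n)$ for fixed $d$, and Han and Zhang \cite{hz}
have recently obtained the bound $4^dn$.

For a prime $p$, let $\wa(C_p^d)$ be the largest size of a set in
$C_p^d$ in which $x_1+\cdots+x_p=0$ forces $x_1=\cdots=x_p$.
Repeating each point of such a set $p-1$ times gives
\begin{equation}\label{weak}
 \sa(C_p^d)\ge\wa(C_p^d)(p-1)+1.
\end{equation}
Equality holds if $C_p^d$ has \emph{Property D}, that is, if every
longest sequence without a $p$-term zero sum is a $(p-1)$-fold
repetition of a sequence. This property is conjectured for all $p$
and $d$ \cite{survey}. Zakharov \cite{zakharov} proved that
$\sa(C_p^d)=\wa(C_p^d)p+o(p)$ for fixed $d$.

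If the lattice points are required to be incongruent modulo $n$, the
sequence becomes a set. The \emph{Harborth constant} $\gc(C_n^r)$ is
the least size at which every subset of $C_n^r$ has $n$ distinct
elements with sum zero. Attaching different last coordinates to the
copies of each term of a sequence shows that
\begin{equation}\label{lift}
 \gc(C_n^{d+1})\ge\sa(C_n^d).
\end{equation}
In the set $\{0,1\}^d\times C_n$, an $n$-point zero sum would have to
fill one of the $2^d$ rows, and a full row has sum zero only for odd
$n$. This gives the lower bounds of Kemnitz \cite{kemnitz},
\begin{equation}\label{lower}
 \gc(C_n^{d+1})\ge
 \begin{cases}2^d(n-1)+1,&n\text{ odd},\\2^dn+1,&n\text{ even}.\end{cases}
\end{equation}

Gao and Thangadurai \cite{gt} conjectured equality for $d=1$ and
proved it for primes $n\ge67$. Gao, Geroldinger and Schmid \cite{ggs}
reached the primes $n\ge47$ and found the extremal sets. Wang and Yang
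\cite{wy} have now established the equality, and classified the
extremal sets, for every sufficiently large $n$. In higher rank the
constant has been studied mainly for fixed $n$, where it generalizes
the cap set problem \cite{eegkr,sauermann}. As far as we know, its
asymptotic value as $n\to\infty$ has not been determined in any rank
greater than two.

Our first result settles rank three for all large $n$.

\begin{theorem}\label{three}
If $n$ is sufficiently large, then
\[
 \gc(C_n^3)=\begin{cases}4n-3,&n\text{ odd},\\4n+1,&n\text{ even}.\end{cases}
\]
\end{theorem}

Some restriction on $n$ is necessary, since $\gc(C_3^3)=10$
\cite{harborth}. Our second result concerns every rank. It shows that
requiring the points to be distinct has the same effect as lowering
the rank by one. Put
\[
 \kappa_d=\limsup_{p\to\infty}\wa(C_p^d),
\]
where $p$ runs through the primes.

\begin{theorem}\label{general}
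Fix $d\ge1$.

\smallskip\noindent
{\rm (i)} As $n$ runs through all positive integers,
\[
 \limsup_{n\to\infty}\frac{\gc(C_n^{d+1})}{n}
 =\limsup_{n\to\infty}\frac{\sa(C_n^d)}{n}=\kappa_d .
\]

\smallskip\noindent
{\rm (ii)} For primes $p$, one has $\gc(C_p^{d+1})=\sa(C_p^d)+o(p)$.
If $p$ is sufficiently large and equality holds in \eqref{weak},
then $\gc(C_p^{d+1})=\sa(C_p^d)$.

\smallskip\noindent
{\rm (iii)} If $n$ is a sufficiently large power of two, then
$\gc(C_n^{d+1})=2^dn+1$.
\end{theorem}

In rank three we also describe the sets of nearly maximum size.
Let $T=C_n\times\{0,1\}$. For an affine automorphism $\psi$ of
$C_n^2$, put
\[
 T_\psi=(T\times\{0\})\cup(\psi(T)\times\{1\})\subseteq C_n^3 .
\]
This set consists of four rows, which need not all be parallel.

\begin{theorem}\label{inverse}
There is an $\eps>0$ with the following property. Let $n$ be
sufficiently large, and let $A\subseteq C_n^3$ have at least
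$(4-\eps)n$ elements, no $n$ of which have sum zero. Then, in suitable
affine coordinates, some $T_\psi$ contains all but at most
$2(4n-|A|)$ points of $A$. For even $n$, the extremal sets are exactly
the images of the sets $T_\psi$ under affine automorphisms.
\end{theorem}

The structural part of the proof has a consequence for sequences.
Let $\eta(G)$ be the least length that forces a nonempty zero-sum
subsequence of length at most $\exp(G)$. Gao \cite{gao} conjectured
that $\sa(G)=\eta(G)+\exp(G)-1$ for every finite abelian group $G$.
Wang and Zeng \cite{wz} found the counterexample $C_2^7\oplus C_6$.

\begin{corollary}\label{gaocor}
For every $d$ and every sufficiently large prime $p$,
$\sa(C_p^d)=\eta(C_p^d)+p-1$.
\end{corollary}

The proofs have three stages. In Section~\ref{sec:complete} we split
an arbitrary set of size $O(n)$ into pieces whose subset sums fill
cosets. The construction extends the expansion argument of Alon and
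Dubiner \cite{ad} to composite moduli. Related decompositions for
prime moduli occur in \cite{nv,pz,zakharov}, and a structure theory
for zero-sum free sequences modulo large composite integers is
developed in \cite{ggwz}. In Sections~\ref{sec:hollow}
and~\ref{sec:rows} we replace the cosets by flats in characteristic
zero and show that an extremal system of flats consists of lines. The
idea of attaching a separate lattice to each face, and the term
\emph{hollow}, come from Zakharov \cite{zakharov}. In place of his
Helly theorem we use a redistribution of mass, which keeps track of
dimensions and identifies the case of equality. In
Section~\ref{sec:final} we count the points off the lines, following
the pattern of \cite[Lemma~4.1]{wy}. The arguments use compactness
and give no explicit lower threshold for $n$.

\section{Notation and preliminary results}

Throughout, $d\ge1$ is fixed, $r=d+1$ and $G=C_n^r$. For a set or
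sequence $B$, we write $\sigma(B)$ for its sum and $\Sigma_k(B)$ for
the set of sums of $k$ terms in distinct positions. For $B\subseteq G$,
let $H(B)$ be the subgroup generated by $B-B$. As in \cite{wy}, a
\emph{primitive row} is a coset of a cyclic subgroup of order $n$.
Such a subgroup is a direct summand of $G$. An \emph{affine function}
on $R^r$, for a commutative ring $R$, is a map
$x\mapsto a_0+\sum_ta_tx_t$ with coefficients in $R$.
Probability vectors always have finite support, and $e_i$ denotes
the unit vector at $i$.

Call an indexed family of cosets in $C_m^r$ \emph{$m$-hollow} if,
whenever $m$ points drawn from its members, with repetition allowed,
have sum zero, they were all drawn from the same member. For $m\ge2$
the members of such a family are pairwise disjoint. Thus $\wa(C_p^d)$
is the largest size of a $p$-hollow family of points in $C_p^d$.

We need the theorems of Erd\H os, Ginzburg and Ziv \cite{egz}, Reiher
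\cite{reiher}, and Alon and Dubiner \cite{ad}.

\begin{lemma}\label{known}
For every $n$ one has $\sa(C_n)=2n-1$, $\sa(C_n^2)=4n-3$ and
$\sa(C_n^d)\le c_dn$, where $c_d$ depends only on $d$.
\end{lemma}

The cube $\{0,1\}^d$ shows that $\wa(C_p^d)\ge2^d$. By
Lemma~\ref{known} and \eqref{weak}, $\wa(C_p^d)$ is bounded in terms
of $d$. Moreover, if $d\le2$ or $p=2$, then $\wa(C_p^d)=2^d$ and
equality holds in \eqref{weak}. In particular, $\kappa_1=2$ and
$\kappa_2=4$.

The next fact is contained in the proof of \cite[Lemma~4.1]{wy}.
We recall the argument.

\begin{lemma}\label{restricted}
If $n\ge100$, $Y\subseteq C_n$ and $|Y|\ge9n/10$, then
$\Sigma_k(Y)=C_n$ for $2\le k\le|Y|-2$.
\end{lemma}
\begin{proof}
Taking complements, we may assume $k\le|Y|/2$. If $Y'$ is obtained
from $Y$ by deleting at most one element, then $|Y'\cap(a-Y')|>2$ for
every $a$, while $2x=a$ has at most two solutions. Hence each residue
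is a sum of two, and also of three, distinct elements of $Y$. Use the
representation with the parity of $k$. At least $2n/5-4\ge k/2$
two-element sets $\{x,-x\}\subseteq Y$ avoid it, and we add as many
of them as are needed.
\end{proof}

For Theorem~\ref{inverse} we use the classification of lattice
polygons without interior lattice points \cite{rabinowitz}.

\begin{lemma}\label{polygon}
A convex lattice polygon with no interior lattice point can be carried
by an affine automorphism of $\Z^2$ either into $\R\times[0,1]$ or
onto the triangle with vertices $(0,0),(2,0),(0,2)$.
\end{lemma}

We shall argue from an infinite sequence of counterexamples. Let $n$
run through an infinite set of positive integers, and fix a
nonprincipal ultrafilter $\cU$ on this set. Subsets of $G$ and
functions on $G$ depend on $n$. A statement about them is understood
to hold for all $n$ in some member of $\cU$. Limits and the symbol
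$o(\cdot)$ also refer to $\cU$. Every bounded real quantity then has a
limit, and a quantity with values in a fixed finite set may be regarded
as constant. Index sets and probability vectors do not depend on $n$.
The \emph{mass} of $B\subseteq G$ is
\[
 \mu(B)=\lim|B|/n .
\]
The ultraproduct $R_0=\prod_{\cU}\Z/n\Z$ is the ring of sequences of
residues, where two sequences are identified if they agree on a member
of $\cU$. It is a field of characteristic zero when $n$ runs through
primes.

\section{Complete subsets}\label{sec:complete}

Call a set $B\subseteq G$ of finite positive mass \emph{complete} if
$\Sigma_k(B)$ is a whole coset of $H(B)$ whenever
$0<\lim k/n<\mu(B)$. We prove that every set of finite mass is
exhausted by disjoint complete subsets. The first lemma measures how
much a set can be enlarged by one translation.

\begin{lemma}\label{expand}
Let $n\ge2$, let $K\le G$ be generated by $D$, and let $Y\subseteq K$
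have density $\beta\in(0,1/2]$. Put
$\rho=\max_{a\in D}|(Y+a)\setminus Y|/|Y|$. Then $\rho>0$ and
\begin{equation}\label{iso}
 1/\rho\le8r\bigl((2\beta)^{1/(2r)}n+\sqrt n\bigr).
\end{equation}
Suppose also that $\beta\ge\eps$ and $1/\rho\ge\eps n$, with $n$ large
in terms of $r$ and $\eps>0$. Then there is a nonzero homomorphism
$\chi:K\to C_n$ such that every element of $\chi(D)$ has a
representative in $[-C,C]$, where $C$ depends only on $r$ and $\eps$.
\end{lemma}
\begin{proof}
We first show that, for $0<\lambda\le1$, at least $\lambda^{2r}|K|$
elements are sums of at most $2r(\lambda n+\sqrt n)$ elements of $D$,
with repetition allowed. Choose $a_1,a_2,\ldots\in D$ so that the
subgroups $\langle a_1,\ldots,a_j\rangle$ increase strictly to $K$,
with successive indices $m_j\le n$. The sums $\sum_jx_ja_j$ with
$0\le x_j<m_j$ list $K$ without repetition. Since $\prod_jm_j\le n^r$,
at most $2r$ indices exceed $\sqrt n$. For these we impose
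$x_j<\lambda m_j$, which retains at least the fraction $\lambda^{2r}$
of the sums. The remaining indices satisfy
$\sum(m_j-1)\le2r\sqrt n$, because $(x-1)/\log x$ is increasing.
This proves the assertion.

Since $D$ generates $K$ and $Y\ne K$, we have $\rho>0$. Let $U$ consist
of those $a\in K$ with $|Y\cap(Y+a)|\ge3|Y|/4$. The function
$a\mapsto|(Y+a)\setminus Y|$ is subadditive, so $U$ contains all sums
of at most $1/(4\rho)$ elements of $D$. From
$\sum_a|Y\cap(Y+a)|=|Y|^2$ we get $|U|\le4|Y|/3<2\beta|K|$.
Taking $\lambda=(2\beta)^{1/(2r)}$ proves \eqref{iso}.

Under the additional hypotheses, the choice $\lambda=\eps/(16r)$ shows
that $U$ has density at least $\gamma=(\eps/(16r))^{2r}$. For a
character $\xi$ of $K$, put $\widehat Y(\xi)=|K|^{-1}\sum_{y\in Y}\xi(y)$.
The function $a\mapsto|Y\cap(Y+a)|/|K|$ has mean $\beta^2$ and exceeds
its mean by at least $\beta/4$ on $U$. Parseval's identity gives
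\[
 \sum_{\xi\ne1}|\widehat Y(\xi)|^4\ge\gamma\beta^2/16,
 \qquad\sum_\xi|\widehat Y(\xi)|^2=\beta .
\]
Thus $|\widehat Y(\xi)|^2\ge\gamma\eps/16$ for some $\xi\ne1$.
For $a\in D$ we have
$|1-\xi(a)|\,|\widehat Y(\xi)|\le2\rho\beta\le1/(\eps n)$.
Writing $\xi=\exp(2\pi i\chi/n)$ gives the conclusion with
$C=\gamma^{-1/2}\eps^{-3/2}$.
\end{proof}

\begin{lemma}\label{complete}
Every set $B\subseteq G$ of finite positive mass has a complete subset.
\end{lemma}
\begin{proof}
We first pass to a subset whose subgroup is stable under deletions.
Among the subsets of $B$ of positive mass, choose $B_1$ for which
$\lim\log|H(B_1)|/\log n$ exceeds its infimum by less than $1/4$.
For each $n$, let $B_2$ be a nonempty subset of $B_1$ that maximizes
$|B_2|-\sqrt n\log_2|H(B_2)|$. Put $H=H(B_2)$. Then
$\mu(B_2)=\mu(B_1)$, and
\begin{equation}\label{index}
 [H:H(B')]\le n^{1/4}\qquad(B'\subseteq B_2,\ \mu(B')>0).
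\end{equation}
By maximality, deleting fewer than $\sqrt n$ points of $B_2$ does not
change $H$. Any generating set of $H$ contains one of size at most
$r\log_2n$. We can therefore reserve $\lceil n^{1/4}\rceil$ disjoint
sets $P_j\subseteq B_2$, each of size at most $1+r\log_2n$, with
$H(P_j)=H$.

We claim that every $B'\subseteq B_2$ of positive mass contains $o(n)$
disjoint pairs whose sumset occupies more than half of a coset of
$H(B'')$, where $B''$ is the set of unused points of $B'$.
Choose the pairs one at a time. After $t$ steps let $Y_t$ be their
sumset, with $Y_0=\{0\}$, and let $B'_t$ be the set of unused points.
Let $\beta_t$ be the greatest density of $Y_t$ in a coset of
$K_t=H(B'_t)$. Stop if $\beta_t>1/2$ or $t=\lfloor|B'|/4\rfloor$.
Otherwise apply Lemma~\ref{expand}, with $D=B'_t-B'_t$, to a translate
of the part of $Y_t$ in a coset of greatest density. Take as the next
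pair one whose difference attains the maximum $\rho_t$. The density
in some coset of $K_t$ is then at least $(1+\rho_t)\beta_t$.
Since $K_{t+1}\le K_t$, it follows that
\[
 \beta_{t+1}\ge(1+\rho_t)\beta_t .
\]

For fixed $\eps>0$, no step has both $\beta_t\ge\eps$ and
$1/\rho_t\ge\eps n$. Indeed, the homomorphism $\chi$ supplied by
Lemma~\ref{expand} would take a nonzero value in $[-C,C]$, so its image
would have order at least $n/C$. Also $B'_t$ would meet at most $2C+1$
cosets of $\ker\chi$. One of these would contain a subset of positive
mass, contrary to \eqref{index}. Hence, for each fixed $j\ge1$, only
$o(n)$ steps have $2^{-j-1}<\beta_t\le2^{-j}$. By \eqref{iso}, the
number of such steps is also $O(2^{-j/(2r)}n+\sqrt n)$, uniformly in
$j$. Only $j\le r\log_2n$ can occur. For every fixed $J$ the total
number of steps is therefore at most $O(2^{-J/(2r)}n)+o(n)$, so it is
$o(n)$. The process must have stopped with $\beta_t>1/2$, and the claim
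follows.

Apply the claim to $B_2\setminus\bigcup_jP_j$, and then once more to
the points left unused. Let $K$ be generated by the differences of the
points that still remain. Each of the two sumsets occupies more than
half of some coset of $K$, so their sum contains a coset of $K$.
Adding $P_j$ to a nonempty union of $K$-cosets properly contained in an
$H$-coset increases its size, since $H(P_j)=H$. By \eqref{index},
adding all the $P_j$ produces a whole coset of $H$. Thus there are a
set $B_3\subseteq B_2$ of size $o(n)$ and an integer $k_0$ for which
$\Sigma_{k_0}(B_3)$ is a coset of $H$. Adjoining any $k-k_0$ points of
$B_2\setminus B_3$ shows that $B_2$ is complete.
\end{proof}

\begin{lemma}\label{decompose}
Every set $A\subseteq G$ of finite positive mass contains a finite or
countable family of disjoint complete sets $B_i$ with
$\sum_i\mu(B_i)=\mu(A)$.
\end{lemma}
\begin{proof}
As long as the remainder has positive mass, remove a complete subset
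whose mass is at least half the supremum of the available masses.
Suppose that this continues indefinitely and that
$\sum_i\mu(B_i)<\mu(A)-\delta$ for some $\delta>0$. For each $n$ take
the largest $N\le n$ such that $A\setminus(B_1\cup\cdots\cup B_N)$ has
at least $\delta n$ points. This set has a complete subset $B^*$.
Since $N\to\infty$, the set $B^*$ was available at every step. Hence
$\mu(B_i)\ge\mu(B^*)/2$ for all $i$, which is impossible.
\end{proof}

Let $(B_i)_{i\in S}$ be finitely many disjoint complete sets. Denote by
$M_S$ the group of vectors $f\in\Z^S$, independent of $n$, for which
some affine function $G\to C_n$ equals $f_i$ on $B_i$ for every
$i\in S$. These vectors account for all obstructions to a zero sum
with prescribed proportions.

\begin{lemma}\label{criterion}
Let $\theta$ be a probability vector on $S$ with
$0<\theta_i<\mu(B_i)$ for all $i$. If $\langle\theta,f\rangle\in\Z$
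for every $f\in M_S$, then $0\in\Sigma_n(\bigcup_{i\in S}B_i)$.
\end{lemma}
\begin{proof}
Choose $c_i\in B_i$, put $H=\sum_iH(B_i)$, and let $\Gamma$ be the
kernel of
\[
 C_n^S\longrightarrow C_n\oplus G/H,\qquad
 k\longmapsto\Bigl(\sum_ik_i,\ \sum_ik_ic_i+H\Bigr).
\]
The points of $(\R/\Z)^S$ whose distance from $n^{-1}\Gamma$ tends to
zero form a closed subgroup $\overline\Gamma$. Suppose that
$f\in\Z^S$ annihilates $\overline\Gamma$. Then $f$ annihilates
$n^{-1}\Gamma$. Otherwise its values there would form a nonzero
subgroup of $\R/\Z$, which meets $[1/3,2/3]$, and taking a limit would
give a contradiction. So $k\mapsto\sum_if_ik_i$ factors through the
displayed map. Extending characters to $C_n\oplus G/H$, we obtain
$f_i=b+\chi(c_i)$ in $C_n$, where $\chi:G\to C_n$ is a homomorphism
that vanishes on $H$. Thus $f\in M_S$.

By duality for closed subgroups of a torus,
$\theta\in\overline\Gamma$. Hence there are integers
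$k_i=\theta_in+o(n)$ with $n\mid\sum_ik_i$ and $\sum_ik_ic_i\in H$.
Their sum is $n+o(n)$ and therefore equals $n$. Completeness gives
$\sum_i\Sigma_{k_i}(B_i)=\sum_ik_ic_i+H=H$, which contains zero.
\end{proof}

\section{Hollow families of flats}\label{sec:hollow}

In this section $R$ is either a field of characteristic zero or the
ring $\Z_2$ of $2$-adic integers. A \emph{flat} in $R^r$ is a nonempty
set of common zeros of affine functions. It is a translate of a direct
summand, whose rank is its dimension.

Let $(L_i)_{i\in I}$ be an indexed family of flats. For finite
$S\subseteq I$, let $\Phi_S$ consist of the affine functions $\phi$ that
take a constant value $\phi(L_i)\in\Z$ on each $L_i$ with $i\in S$.
Their vectors of values form a group $V_S\le\Z^S$, for which we fix a
basis. If $\theta$ is a real probability vector with support $S$, put
\[
 Z(\theta)=\Bigl\{y\in R^r:\ \phi(y)\in\Z\text{ and }
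 \phi(y)=\sum_{i\in S}\theta_i\phi(L_i)\text{ for all }\phi\in\Phi_S\Bigr\}.
\]
We call $\theta$ \emph{admissible} if $Z(\theta)$ is nonempty. In that
case $Z(\theta)$ is a flat. Its dimension depends only on $S$ and does
not decrease when $S$ is enlarged. We have $Z(e_i)=L_i$. The family is
\emph{hollow} if the unit vectors are its only admissible vectors.
Any probability vector supported on flats with a common point is
admissible, so the members of a hollow family are disjoint.

The \emph{type} of an admissible vector $\theta$ is the pair
$t=(S,\lambda)$, where $\lambda$ lists the products of $\theta$ with
the basis of $V_S$. These products are bounded integers, so each $S$
supports only finitely many types. The flat $Z_t=Z(\theta)$ depends
only on $t$. Every probability vector with support $S$ and products
$\lambda$ is admissible, and these vectors form a convex set.

Admissible vectors can be composed. Suppose that $\theta^1,\ldots,\theta^k$
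are admissible and that $L'_j\subseteq Z(\theta^j)$ are flats. Then
\begin{equation}\label{compose}
 \tau\text{ admissible for }(L'_j)\quad\Longrightarrow\quad
 \sum_j\tau_j\theta^j\text{ admissible for }(L_i).
\end{equation}
Indeed, let $S$ be the support of the sum. If $\tau_j>0$, then each
$\phi\in\Phi_S$ has the constant integer value
$\sum_i\theta^j_i\phi(L_i)$ on $L'_j$. Hence
$Z(\tau)\subseteq Z(\sum_j\tau_j\theta^j)$.

Admissible vectors can also be dilated. Let $\theta_v>0$ and let
$k\ge1$ be an integer with $k(1-\theta_v)<1$. If $y\in Z(\theta)$ and
$y_v\in L_v$, then
\begin{equation}\label{dilate}
 y_v+k(y-y_v)\in Z\bigl(e_v+k(\theta-e_v)\bigr).
\end{equation}
If $2/3<\theta_v<1$, we can choose $k$ with
$1/3\le k(1-\theta_v)\le2/3$. The dilated vector then has the same
support as $\theta$, and no coordinate greater than $2/3$.

Call a positive integer $W$ a \emph{bound for $R^r$} if the dimensions
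in every finite hollow family sum to at most $W$, and to less than $W$
when some member is a point.

\begin{lemma}\label{bounds}
The number $2^d$ is a bound for $\Z_2^{d+1}$. If $R$ is a field of
characteristic zero, then $\kappa_d$ is a bound for $R^{d+1}$. If $n$
runs through primes, then the constant value of $\wa(C_n^d)$ is a
bound for $R_0^{d+1}$.
\end{lemma}
\begin{proof}
Over $\Z_2$, suppose that two members contain points $x,x'$ congruent
modulo $2$. The point $(x+x')/2$ makes $(1/2,1/2)$ admissible, since
$\Z_2\cap\frac12\Z=\Z$. Thus the members of a hollow family are
disjoint modulo $2$, and $\sum_i2^{\dim L_i}\le2^{d+1}$. The first
assertion follows from $2j\le2^j$, which is strict for $j=0$.

Over a field, we first reduce to families of points. Choose a linear
form that is nonconstant on every member of positive dimension. Take
one of its level hyperplanes, passing through a member that is a point
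if there is one. A member of dimension $j\ge1$ contains $j$ affinely
independent points of this hyperplane. Take all these points, together
with the chosen member of dimension zero. They form a hollow family.
Indeed, by \eqref{compose} an admissible vector is supported on the
points of one original member, and the barycentric coordinate
functions force its entries to be integers. It is therefore enough to
bound the size $m$ of a hollow family of points $x_1,\ldots,x_m\in R^d$.

For each $S$ and each basis vector $f$ of $V_S$, choose an affine
function $\phi$ with $\phi(x_i)=f_i$ for $i\in S$. Regard these
relations as a finite system of polynomial equations over $\Z$ in the
coordinates of the points and the coefficients of the functions. Any
solution in $\F_p$ gives a $p$-hollow family of $m$ points. To see
this, suppose that $\sum_ik_ix_i=0$ in that solution, where $k_i\ge0$
and $\sum_ik_i=p$. Let $S$ be the support of $k$. Applying the
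functions shows that $k/p$ has integer products with $V_S$. Hence
$k/p$ is admissible for the original points, as their convex
combination with weights $k_i/p$ shows. So $k/p$ is a unit vector.

A system that is solvable in a field of characteristic zero is
solvable in a number field, by the Nullstellensatz. Reduction modulo
prime ideals of degree one gives solutions in $\F_p$ for infinitely
many $p$. Thus $m\le\kappa_d$. A solution in $R_0$ is by definition a
solution in $\Z/n\Z$, which proves the last assertion.
\end{proof}

The next lemma gives both the asymptotic upper bounds and the
structure in the case of equality.

\begin{lemma}\label{lines}
Let $W$ be a bound for $R^r$. Let $(L_i)_{i\in I}$ be a finite or
countable family of flats with masses $\mu_i>0$ such that
\[
 W\le\sum_i\mu_i\le\sum_i\mu_i\dim L_i<\infty .
\]
Suppose that no admissible vector $\theta$ has $\theta_i<\mu_i$ for
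all $i$. Then the distinct flats among the $L_i$ form a hollow family
of $W$ lines, and each of these lines carries total mass one.
\end{lemma}
\begin{proof}
We first move almost all of the mass onto a hollow family. Put
$\eps=1/(10r)$. Choose a finitely supported vector $\mu'$ with
$0\le\mu'_i<\mu_i$ and $\sum_i(\mu_i-\mu'_i)<\eps$. Let $\cT$ be the
finite set of types whose support is contained in that of $\mu'$.
Call $J\subseteq\cT$ \emph{reducible} if $|J|\ge2$ and the family
$(Z_t)_{t\in\cT}$ has an admissible vector with support $J$. Fix one
such vector $\tau^J$. By \eqref{compose}, combining vectors of the
types $t\in J$ with weights $\tau^J_t$ gives an admissible vector. Its
type $t(J)$ depends only on $J$. For large $C$, the function
$P(S,\lambda)=C|S|-\|\lambda\|_2^2$ satisfies
\begin{equation}\label{potential}
 P(t(J))>\sum_{t\in J}\tau^J_tP(t)
\end{equation}
for all reducible $J$. If the types in $J$ have the same support, this
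is strict convexity. Otherwise the size of the union of their supports
exceeds the average size, and the term $C|S|$ prevails.

We maintain a representation $\mu'=\sum_{t\in\cT}m_t\theta^t$, where
$m_t\ge0$ and $\theta^t$ has type $t$. Start with the unit vectors, and
put $\delta=\eps/|\cT|$. If $J$ is reducible and $m_t\ge\delta$ for all
$t\in J$, remove $\delta\tau^J_t\theta^t$ from each of these summands
and merge the total into the summand of type $t(J)$. By
\eqref{potential}, each move increases the bounded quantity
$\sum_tm_tP(t)$ by at least a fixed amount, so the process stops. No
move decreases $\sum_tm_t\dim Z_t$. At the end put
\[
 Q=\{t:m_t\ge\delta\},\qquad\nu=\mu-\sum_{q\in Q}m_q\theta^q .
\]
The family $(Z_q)_{q\in Q}$ is hollow, every $\nu_i$ is positive, and
$\sum_i\nu_i<2\eps$. Also $m_q<1$, since otherwise $\theta^q$ would
contradict the hypothesis. Both $\sum_Qm_q\dim Z_q$ and $\sum_Qm_q$ are
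at least $W-2r\eps>W-1$. Thus $\sum_Q\dim Z_q\ge W$ and $|Q|\ge W$.
As $W$ is a bound, no $Z_q$ is a point, and the $Z_q$ are exactly $W$
lines. Consequently
\begin{equation}\label{deficit}
 \sum_{q\in Q}(1-m_q)=W-\sum_i\mu_i+\sum_i\nu_i\le\sum_i\nu_i<\frac15 .
\end{equation}
Choose arbitrary points $x_i\in L_i$, and consider the family made of
the lines $Z_q$ and the points $x_i$. By \eqref{compose} and the
hypothesis, none of its admissible vectors $\tau$ satisfies
\begin{equation}\label{forbidden}
 \tau_q\le m_q\quad(q\in Q),\qquad\tau_i<\nu_i\quad(i\in I).
\end{equation}

We next attach each $x_i$ to one of the lines. Fix $i$, and let
$\alpha$ be the infimum of $\theta_i$ over the admissible vectors
supported in $Q\cup\{i\}$ with $\theta_i>0$. Some single type $t$ has
the same infimum. Since $W$ is a bound, the lines $Z_q$ together with
$Z_t$ do not form a hollow family. As the lines alone do, some
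admissible vector gives $Z_t$ a weight $a\in(0,1)$. Now
\eqref{compose} gives $\alpha\le a\alpha$, so $\alpha=0$. The vectors
of type $t$ therefore have a limit point $\theta^0$ with
$\theta^0_i=0$. Fix a vector $\theta$ of type $t$. Then
$(1-s)\theta^0+s\theta$ has type $t$ for $0<s\le1$.

Suppose that $\theta^0$ is not a unit vector. A dilation as in
\eqref{dilate}, possibly the identity, makes all its coordinates at
most $2/3$ and preserves its support. The same dilation of
$(1-s)\theta^0+s\theta$ is admissible and satisfies \eqref{forbidden}
for small $s$, because $m_q>4/5$. This is impossible. Hence
$\theta^0=e_v$ for some $v=v(i)\in Q$, and $\theta_v>0$. Put
\[
 u^i=(\theta-e_v)/\theta_i,\qquad b_i=(1-\theta_v)/\theta_i\ge1 .
\]
The vector $u^i$ has entry $1$ at $i$, entry $-b_i$ at $v$, and
nonnegative entries of total $b_i-1$ at the other lines. It is
orthogonal to $V_S$, where $S$ is its support.

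Finally we compare these relations with the missing mass. We claim that
\begin{equation}\label{charge}
 \sum_{i:\,v(i)=v}\nu_ib_i\le1-m_v\qquad(v\in Q).
\end{equation}
If not, there are finitely many $i$ with $v(i)=v$ and numbers
$0<s_i<\nu_i$ such that $\sum_is_ib_i=1-m_v$. The probability vector
$\tau=e_v+\sum_is_iu^i$ has $Z_v\subseteq Z(\tau)$, by the
orthogonality just noted. It satisfies \eqref{forbidden} by
\eqref{deficit}, a contradiction.

Summing \eqref{charge} and comparing with \eqref{deficit} shows that
$\sum_i\mu_i=W$ and that $b_i=1$ for every $i$. Thus $u^i=e_i-e_v$ with
$v=v(i)$. An affine function that vanishes on $Z_v$ and has an integer
value at $x_i$ must therefore vanish at $x_i$. Every nonzero element of
$R$ is a unit multiple of a positive integer, so $x_i\in Z_v$. The
points $x_i$ were arbitrary, and hence each $L_i$ is contained in the
union of the $W$ lines. As $R$ is infinite, $\dim L_i\le1$. The
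hypothesis on dimensions now makes each $L_i$ a line, which must be one
of the $Z_q$. No line carries mass greater than one, since every
probability vector supported on its copies is admissible. The total
mass is $W$, so each line carries mass one.
\end{proof}

\section{Dense primitive rows}\label{sec:rows}

We treat three cases together:

\smallskip\noindent
{\rm (A)} $n$ is arbitrary and $W=\kappa_d$;

\noindent
{\rm (B)} $n$ is prime and $W=\wa(C_n^d)$;

\noindent
{\rm (C)} $n$ is a power of two and $W=2^d$.

\smallskip\noindent
Throughout this section $A\subseteq G$ satisfies $0\notin\Sigma_n(A)$
and $\mu(A)\ge W$. Its mass is finite by Lemma~\ref{known}. Let
$(B_i)_{i\in I}$ be the complete sets of Lemma~\ref{decompose}, and put
$\mu_i=\mu(B_i)$. The distinctness of the points of $A$ enters through
the inequality $|H(B_i)|\ge|B_i|$.

\begin{lemma}\label{mass}
One has $\mu(A)=W$. There are a partition $I=I_1\cup\cdots\cup I_W$
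into parts of mass one and a hollow family of lines $Z_1,\ldots,Z_W$
in $R^r$ with the following property. For every finite $S\subseteq I$
and $f\in M_S$, some affine function on $R^r$ equals $f_i$ on $Z_v$
whenever $i\in S\cap I_v$. Here $R$ is a field of characteristic zero
in cases {\rm (A)} and {\rm (B)}, and $R=\Z_2$ in case {\rm (C)}.
\end{lemma}
\begin{proof}
We first find a large prime power at which the groups $H(B_i)$ have
average rank at least one. By the Smith normal form there are
coordinates, depending on $i$, in which $H(B_i)$ is given by the
equations $h_{it}x_t=0$ for $1\le t\le r$, with $h_{it}\mid n$. For a
prime power $q\mid n$, let $j_i(q)$ count the $t$ with $q\mid h_{it}$.
With $\Lambda$ the von Mangoldt function, for each fixed $i$ we have
\[
 \sum_{q\mid n}\Lambda(q)j_i(q)=\log|H(B_i)|\ge\log n-O(1),
 \qquad\sum_{q\mid n}\Lambda(q)=\log n .
\]
The prime powers $q\le\sqrt{\log n}$ contribute $o(\log n)$ to both
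sums. Among the larger prime powers dividing $n$, choose $q$ to
maximize $\sum_i\mu_ij_i(q)$. Averaging shows that the maximum is at
least $\sum_{i\in S}\mu_i-o(1)$ for every finite $S$. Since
$0\le j_i(q)\le r$, the series converges uniformly in $n$. The constant
values $j_i$ of $j_i(q)$ therefore satisfy
\begin{equation}\label{rank}
 \sum_i\mu_ij_i\ge\sum_i\mu_i .
\end{equation}

We next choose a ring homomorphism $\pi:R_0\to R$ with $\pi(q)=0$.
Since $q\to\infty$, the ideal $qR_0$ contains no nonzero integer. It is
therefore contained in a prime ideal with the same property. In case
(A) let $R$ be the field of fractions of the quotient. In case (B) take
$R=R_0$. In case (C) let $\pi$ be the $2$-adic limit. In each case $W$
is a bound for $R^r$, by Lemma~\ref{bounds}.

Applying $\pi$ to the coefficients turns an affine function $\phi$ on
$G$ into an affine function $\pi\phi$ on $R^r$. Let $L_i$ be the set of
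common zeros of the $\pi\phi$ for which $\phi$ vanishes on $B_i$. It
contains $\pi(c)$ for $c\in B_i$. The functions vanishing on $B_i$ are
the linear combinations of the $r$ functions $h_{it}(x_t-c_t)$, and
$\pi$ sends at least $j_i$ of these to zero. Hence $\dim L_i\ge j_i$.
If $\phi=f_i$ on $B_i$, then $\pi\phi=f_i$ on $L_i$, so
$M_S\subseteq V_S$. By Lemma~\ref{criterion}, no admissible vector has
$\theta_i<\mu_i$ for all $i$. In view of \eqref{rank},
Lemma~\ref{lines} applies. Take the $Z_v$ to be the distinct lines
among the $L_i$, and put $I_v=\{i:L_i=Z_v\}$.
\end{proof}

We now return to $G$. Choose finite sets $S_v\subseteq I_v$, each of
mass greater than $2^{-1/W}$, and hence greater than $2/3$. Let
$X_v=c_v+K_v$ be the smallest coset containing the $B_i$ with
$i\in S_v$. For $J\subseteq\{1,\ldots,W\}$ put $S=\bigcup_{v\in J}S_v$.
By Lemma~\ref{mass}, every $f\in M_S$ is constant on each $S_v$. We may
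thus identify $M_S$ with a group $N_J\le\Z^J$. Every $f\in N_J$ is the
vector of values of an affine function on $G$ that is constant on each
$X_v$ with $v\in J$.

\begin{lemma}\label{cosets}
If $|J|\ge2$, no probability vector with support $J$ has integer
products with all of $N_J$. The family $X_1,\ldots,X_W$ is $n$-hollow.
\end{lemma}
\begin{proof}
Suppose that $\theta$ is such a vector. The dilation
$\theta\mapsto e_v+k(\theta-e_v)$ preserves the integrality of the
products, so we may assume that all its coordinates are at most $2/3$.
Divide $\theta_v$ among the indices $i\in S_v$ in proportion to
$\mu_i$. Lemma~\ref{criterion} then gives $0\in\Sigma_n(A)$, a
contradiction.

Now suppose that $n$ points, of which $k_v$ are drawn from $X_v$, have
sum zero. The set $J=\{v:k_v>0\}$ may be regarded as constant. Applying
the affine functions gives $n\mid\sum_vk_vf_v$ for every $f$ in a basis
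of $N_J$. Fix one value of $n$ for which these relations hold. The first
assertion, applied to the vector $(k_v/n)$, shows that $|J|=1$.
\end{proof}

To identify the cosets $X_v$ and their sums, we examine them modulo
each prime divisor of $n$.

\begin{lemma}\label{prime}
Let $p$ be a prime and let $W=\wa(C_p^d)$. Suppose that $p=2$, or
$p\ge W$, or $(p,d)=(3,2)$. Let $F_1,\ldots,F_W$ be a $p$-hollow family
of affine subspaces of $\F_p^{d+1}$.

\smallskip\noindent
{\rm (i)} One has $\sum_v\dim F_v\le W$, with equality only if every
$F_v$ is a line.

\smallskip\noindent
{\rm (ii)} Suppose that every $F_v$ is a line and that equality holds
in \eqref{weak}. If $Y$ is obtained from $\bigcup_vF_v$ by deleting at
most $p/(2W)$ points, then every element of $\F_p^{d+1}$ is a sum of
$p-1$ elements of $Y$, with repetition allowed.
\end{lemma}
\begin{proof}
If $p=2$, disjointness gives $\sum_v2^{\dim F_v}\le2W$. This implies
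(i), as in Lemma~\ref{bounds}. In (ii) the lines partition the space
and no point is deleted. We may thus assume that $p$ is odd.

We first find a linear form that is nonconstant on every $F_v$ of
positive dimension. Choose a line in each such $F_v$. The forms constant
on a given line make up a hyperplane through the origin of the dual
space, and $p$ such hyperplanes cannot cover that space. This settles
$p\ge W$. For $(p,d)=(3,2)$ we have $W=4$. Four planes through the
origin cover $\F_3^3$ only if they are the four planes through one
line. In that case our four lines would have the four different
directions of one plane. Two of them would lie in the same one of its
three translates and would meet, contrary to disjointness.

For (i), take a level hyperplane of this form, passing through a member
that is a point if there is one. Within it choose that point, and $j$
affinely independent points from each member of dimension $j\ge1$. As
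in Lemma~\ref{bounds}, these points form a $p$-hollow family, so there
are at most $W$ of them. Thus $\sum_v\dim F_v\le W$. In the case of
equality none of the $W$ members is a point, so all are lines.

For (ii), we represent $-x$ for an arbitrary $x$. Suppose first that
$x\in F_v$. Since $|Y\cap F_v|>p/2$, the element $2x$ is a sum of two
elements of $Y$, and $-x=(p-1)x$ is a sum of $p-1$. Suppose next that
$x$ lies on none of the lines. There is a hyperplane through $x$ that
meets each $F_v$ in a single point $y_v$, with $y_v\in Y$. If no point
was deleted, use the form found above. Otherwise $p\ge2W$, and the form
has to be nonzero on the $W$ directions and on $y-x$ for each deleted
point $y$. This excludes at most $W+p/(2W)<p$ hyperplanes of forms. The
sequence consisting of $x$ and $p-1$ copies of each $y_v$ has length
$\sa(C_p^d)$ and lies in a translate of $C_p^d$. It has a $p$-term zero
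sum, which must use $x$ because the family is $p$-hollow.
\end{proof}

From now on, assume in case (A) that $d\le2$. In all three cases every
prime $p\mid n$ then has $\wa(C_p^d)=W$ and satisfies the condition at
the start of Lemma~\ref{prime}.

\begin{lemma}\label{rows}
Each $X_v$ is a primitive row containing $n-o(n)$ points of $A$. For
every prime $p\mid n$, the reductions of these rows modulo $p$ form a
$p$-hollow family of lines.
\end{lemma}
\begin{proof}
For $p\mid n$ put
\[
 F_v=(c_v\bmod p)+\{u\in\F_p^r:(n/p)u\in K_v\}.
\]
The dimension of $F_v$ is the $p$-rank of $K_v$. If $y\in F_v$, then
$(n/p)y$ belongs to $(n/p)c_v+K_v$ and so is a sum of $n/p$ points of
$X_v$. By Lemma~\ref{cosets}, the $F_v$ form a $p$-hollow family.
Lemma~\ref{prime}(i), applied for every $p\mid n$, shows that
$\prod_v|K_v|$ divides $n^W$. By the choice of the $S_v$, this product
exceeds $n^W/2$. It therefore equals $n^W$, and equality holds in
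Lemma~\ref{prime}(i) for every $p$. Hence each $K_v$ is cyclic of order
$n$, and $F_v$ is the reduction of $X_v$.

The same conclusion holds after adjoining any index of $I_v$ to $S_v$,
so this does not enlarge $X_v$. Thus $B_i\subseteq X_v$ for each
$i\in I_v$, and $\mu(A\cap X_v)=1$.
\end{proof}

\begin{lemma}\label{position}
In case {\rm (A)} with $d=2$, there are affine coordinates in which
$X_1\cup\cdots\cup X_4$ is one of the sets $T_\psi$.
\end{lemma}
\begin{proof}
Let $|J|\ge2$, and extend the all-ones vector to a basis of $N_J$ by
$f^1,\ldots,f^k$. The points $(f^1_v,\ldots,f^k_v)$ with $v\in J$ span
$\R^k$ affinely. Every interior point of their convex hull is a convex
combination in which all weights are positive. By Lemma~\ref{cosets},
we have $k\ge1$ and the hull has no interior lattice point. For $|J|=2$
it is therefore a unit interval. Hence, for any two of the rows, some
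affine function equals $0$ on one and $1$ on the other.

Take $J=\{1,2,3,4\}$. The functions on $R^3$ associated with
$f^1,\ldots,f^k$ in Lemma~\ref{mass} have independent linear parts and
are constant on the line $Z_1$. Thus $k\le2$. No three of the $Z_v$ lie
in a plane, since $\kappa_1=2$ is a bound for $R^2$. Consequently no
nonconstant vector in $N_J$ has three equal entries. This excludes the
triangle of Lemma~\ref{polygon}, where one side would carry three of
the four points. Whether $k$ is $1$ or $2$, it follows that $N_J$
contains a vector with entries $0,0,1,1$ in some order.

The corresponding affine function on $G$ is surjective, and we take it
as the third coordinate. Each of the planes at heights $0$ and $1$
contains two rows. Within that plane, the two rows are the level sets
$0$ and $1$ of a surjective affine function. Their union is therefore
the image of $T$ under an affine automorphism of $C_n^2$. A change of
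the first two coordinates makes the lower pair equal to $T$.
\end{proof}

\section{The Harborth constant and the nearly extremal sets}\label{sec:final}

Keep the assumptions of Lemma~\ref{rows}. In case (B), assume in the
next lemma that equality holds in \eqref{weak}. In the other two cases
it holds for every $p\mid n$. Put
\[
 t_v=|X_v\setminus A|=o(n),\qquad E=A\setminus(X_1\cup\cdots\cup X_W).
\]

\begin{lemma}\label{outside}
One has $|E|\le2(Wn-|A|)$, and in particular $|A|\le Wn$. If $n$ is
odd, then $|A|\le W(n-1)$.
\end{lemma}
\begin{proof}
We first prove a covering property. Let $Y$ be obtained from
$\bigcup_vX_v$ by deleting at most $n/(2W)$ points. We claim that every
element of $G$ is a sum of $n-1$ elements of $Y$, with repetition
allowed. For a prime $p\mid n$, each point of the reduction of $X_v$
has $n/p$ preimages in $X_v$. Hence the reduction of $Y$ omits at most
$p/(2W)$ points of the reduced lines. By Lemma~\ref{prime}(ii), every
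element of $G$ is a sum of $p-1$ elements of $Y$ and an element of
$pG$. Suppose that $g$ is a sum of $m-1$ elements of $Y$ and an element
$mg'$, where $mp\mid n$. Expanding $g'$ in this way expresses $g$ as a
sum of $m-1+m(p-1)=mp-1$ elements of $Y$ and an element of $mpG$.
Induction from $m=1$ to $m=n$ proves the claim.

We next assign each $x\in E$ to a row. If $t_v=1$, then
$\Sigma_{n-2}(A\cap X_v)$ contains all but one element $z_v$ of the
coset $-2c_v+K_v$. Apply the claim to the set $Y$ obtained from
$A\setminus E$ by deleting the points $-x-z_v$ for these $v$. Write
$-x$ as a sum of $n-1$ elements of $Y$, of which $k_v$ lie on $X_v$.
If $k_v\le n-t_v-2$, the summands on $X_v$ can be replaced by $k_v$
distinct points of $A\cap X_v$ with the same sum. This is trivial for
$k_v\le1$ and follows from Lemma~\ref{restricted} otherwise. Since
$0\notin\Sigma_n(A)$, there is a $v=v(x)$ with $k_v\ge n-t_v-1$.

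Let $U_x$ be the sequence formed by $x$ and the summands outside $X_v$.
Then
\[
 |U_x|=n-k_v\le t_v+1,\qquad\sigma(U_x)\in|U_x|c_v+K_v .
\]
Since $x\notin X_v$, we have $|U_x|\ge2$, and so $t_v\ge1$. If $t_v=1$,
then $U_x$ consists of $x$ and a point $y\in Y$. As $-x-y\ne z_v$,
these two points extend to an $n$-point zero sum by $n-2$ points of
$A\cap X_v$. Therefore $t_v\ge2$.

The sequences $U_x$ assigned to a given row $X_v$ have total length at
most $t_v+1$. Otherwise some of them together have a length $\ell$ with
$t_v+2\le\ell\le2t_v+2$, and their sum lies in $\ell c_v+K_v$. Their
terms in $E$ are distinct. Since $\ell=o(n)$, their terms on each of
the other rows can be made distinct as above. By
Lemma~\ref{restricted}, the sum is cancelled by $n-\ell$ distinct
points of $A\cap X_v$, contrary to $0\notin\Sigma_n(A)$.

Let $a_v$ be the number of points assigned to $X_v$. We have shown that
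$a_v=0$ if $t_v\le1$, and that $a_v\le\lfloor(t_v+1)/2\rfloor$
otherwise. In either case
\[
 t_v-a_v\ge a_v/2,\qquad t_v-a_v\ge\min(t_v,1).
\]
Now $Wn-|A|=\sum_v(t_v-a_v)$, which gives the first assertion. If $n$
is odd, a full primitive row has sum zero. Then every $t_v$ is positive,
and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
The lower bound is \eqref{lower}. Suppose that the upper bound fails
for infinitely many $n$. For each of them choose $A\subseteq C_n^3$
with $0\notin\Sigma_n(A)$, of size $4n-3$ if $n$ is odd and $4n+1$ if
$n$ is even. Then $\mu(A)=4=\kappa_2$, and Lemma~\ref{outside} in case
(A) gives a contradiction.
\end{proof}

With $d=1$, the same argument recovers the value of $\gc(C_n^2)$ found
by Wang and Yang \cite{wy}, though not their explicit threshold.

\begin{proof}[Proof of Theorem~\ref{general}]
By \eqref{weak} and \eqref{lift},
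\[
 \kappa_d\le\limsup_{n\to\infty}\frac{\sa(C_n^d)}n
 \le\limsup_{n\to\infty}\frac{\gc(C_n^{d+1})}n .
\]
If the last quantity exceeded $\kappa_d$, there would be sets $A$ with
$0\notin\Sigma_n(A)$ and $\mu(A)>\kappa_d$. Lemma~\ref{mass} in case
(A) excludes this, which proves (i). In case (B) the same lemma gives
\[
 \wa(C_p^d)(p-1)+1\le\sa(C_p^d)\le\gc(C_p^{d+1})\le\wa(C_p^d)p+o(p)
\]
along every ultrafilter on the primes, and hence as $p\to\infty$.
If $\gc(C_p^{d+1})>\sa(C_p^d)$ for infinitely many primes with equality
in \eqref{weak}, we obtain sets of size $W(p-1)+1$ without a $p$-point
zero sum. This contradicts Lemma~\ref{outside} and proves (ii). Part
(iii) follows in the same way from \eqref{lower} and
Lemma~\ref{outside} in case (C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inverse}]
If no $\eps$ has the stated property, there is a sequence of
counterexamples $A$ with $n\to\infty$ and $|A|\ge(4-o(1))n$. Case (A)
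applies with $d=2$ and $W=4$. By Lemma~\ref{position}, the union of the
four rows is a set $T_\psi$ in suitable coordinates. By
Lemma~\ref{outside}, it contains all but at most $2(4n-|A|)$ points of
$A$, a contradiction.

For even $n$ an extremal set has $4n$ points, so it coincides with
$T_\psi$. Conversely, the third coordinate confines an $n$-point zero
sum in $T_\psi$ to one of the two planes. The part in each plane is an
affine copy of $T$, which has no such zero sum when $n$ is even.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gaocor}]
Adjoining $p-1$ zeros to a sequence with no nonempty zero sum of length
at most $p$ shows that $\sa(C_p^d)\ge\eta(C_p^d)+p-1$. Suppose that the
inequality is strict for infinitely many $p$. For these primes let $S$
be a sequence of length $\sa(C_p^d)-1$ with $0\notin\Sigma_p(S)$.

We first show that some term has multiplicity $h\ge p/2$. Lift $S$ to a
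set $A\subseteq C_p^{d+1}$ by giving the copies of each term a
uniformly random set of last coordinates, independently for different
terms. On a line not parallel to the last axis, the points belong to
$A$ independently, with probabilities of total at most $|S|/p\le c_d$.
The line contains $k=\lceil p/2\rceil$ or more points of $A$ with
probability at most $c_d^k/k!$. There are at most $p^{2d+2}$ lines, so
for large $p$ some lift has no such line. We have $0\notin\Sigma_p(A)$,
and $\mu(A)\ge\wa(C_p^d)$ by \eqref{weak}. The rows given by
Lemma~\ref{rows} in case (B) must therefore be parallel to the last
axis, which gives the required term.

We finish with an argument of Gao \cite{gao}. Translate this term to
zero. Let $U$ be a longest zero-sum subsequence of nonzero terms with
$0\le|U|\le p$. It cannot be extended to length $p$ by zeros, so
$|U|\le p-h-1<p/2$. At least $|S|-(p-1)\ge\eta(C_p^d)$ nonzero terms
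remain. They contain a nonempty zero-sum subsequence $U'$ of length at
most $p$, and $|U'|\le|U|$ by the choice of $U$. Then $UU'$ is longer
than $U$ and has length less than $p$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ad}
N. Alon and M. Dubiner, \emph{A lattice point problem and additive
number theory}, Combinatorica \textbf{15} (1995), 301--309.
\bibitem{eegkr}
Y. Edel, C. Elsholtz, A. Geroldinger, S. Kubertin and L. Rackham,
\emph{Zero-sum problems in finite abelian groups and affine caps},
Q. J. Math. \textbf{58} (2007), 159--186.
\bibitem{elsholtz}
C. Elsholtz, \emph{Lower bounds for multidimensional zero sums},
Combinatorica \textbf{24} (2004), 351--358.
\bibitem{egz}
P. Erd\H os, A. Ginzburg and A. Ziv, \emph{Theorem in the additive
number theory}, Bull. Res. Council Israel Sect. F \textbf{10} (1961),
41--43.
\bibitem{gao}
W. Gao, \emph{On zero-sum subsequences of restricted size II},
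Discrete Math. \textbf{271} (2003), 51--59.
\bibitem{survey}
W. Gao and A. Geroldinger, \emph{Zero-sum problems in finite abelian
groups: a survey}, Expo. Math. \textbf{24} (2006), 337--369.
\bibitem{ggs}
W. Gao, A. Geroldinger and W. A. Schmid, \emph{Inverse zero-sum
problems}, Acta Arith. \textbf{128} (2007), 245--279.
\bibitem{ggwz}
W. Gao, A. Geroldinger, G. Wang and X. Zeng, \emph{A disproof of the
van Emde Boas--Kruyswijk conjecture on the Davenport constant},
arXiv:2611.24775 (2026).
\bibitem{gt}
W. Gao and R. Thangadurai, \emph{A variant of Kemnitz Conjecture},
J. Combin. Theory Ser. A \textbf{107} (2004), 69--86.
\bibitem{hz}
D. Han and H. Zhang, \emph{On the Erd\H os--Ginzburg--Ziv problem for
$\Z_n^r$}, arXiv:2610.40095 (2026).
\bibitem{harborth}
H. Harborth, \emph{Ein Extremalproblem f\"ur Gitterpunkte},
J. Reine Angew. Math. \textbf{262/263} (1973), 356--360.
\bibitem{kemnitz}
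A. Kemnitz, \emph{On a lattice point problem}, Ars Combin.
\textbf{16-B} (1983), 151--160.
\bibitem{nv}
H. H. Nguyen and V. Vu, \emph{A characterization of incomplete
sequences in $\F_p^d$}, arXiv:1112.0754 (2011).
\bibitem{pz}
C. Pohoata and D. Zakharov, \emph{Zero subsums in vector spaces over
finite fields}, arXiv:2009.08846 (2020).
\bibitem{rabinowitz}
S. Rabinowitz, \emph{A census of convex lattice polygons with at most
one interior lattice point}, Ars Combin. \textbf{28} (1989), 83--96.
\bibitem{reiher}
C. Reiher, \emph{On Kemnitz' conjecture concerning lattice-points in
the plane}, Ramanujan J. \textbf{13} (2007), 333--337.
\bibitem{sauermann}
L. Sauermann, \emph{On the size of subsets of $\F_p^n$ without $p$
distinct elements summing to zero}, Israel J. Math. \textbf{243}
(2021), 63--79.
\bibitem{wy}
G. Wang and W. Yang, \emph{An asymptotic resolution of the
Gao--Thangadurai conjecture on the Harborth constant},
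arXiv:2611.19508 (2026).
\bibitem{wz}
G. Wang and X. Zeng, \emph{The equality $s(G)=\eta(G)+\exp(G)-1$ fails
for $G=C_2^7\oplus C_6$}, arXiv:2611.01972 (2026).
\bibitem{zakharov}
D. Zakharov, \emph{Convex geometry and the Erd\H os--Ginzburg--Ziv
problem}, Discrete Anal. (2026), Paper No.~3.
\end{thebibliography}
\end{document}
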